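# On Connected Partitions of the Giant Component of Geometric Inhomogeneous Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Balanced connected partition* is the NP-hard problem of splitting a graph into $k$ connected parts of similar size. Bläsius, Friedrich, Katzmann, Ruff, and Zeif conjectured that the structure of *geometric inhomogeneous random graphs* (GIRGs) can be turned into efficient algorithms for it. We confirm this in every dimension, at every temperature $T\in[0,1)$, and for every power-law exponent $\tau\in(2,3)$.

Let $L$ be the largest number of vertices that the giant component loses when one vertex is deleted. Asymptotically almost surely, the giant can be split into connected parts of *any* prescribed sizes that are at least $L$, and $L$ is the exact threshold for partitions into equal parts. The partitions are found in polynomial time from the graph alone. Beyond the threshold, we maximize the smallest part up to an error of one vertex and minimize the largest part up to an error polylogarithmic in the optimum. This works for every $k$ and uses vertex positions only if the average part has polylogarithmic size.

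## 1 Introduction

In a geometric inhomogeneous random graph (GIRG) [6], vertices have random positions and power-law weights, and edges prefer pairs that are close or heavy. The model reproduces the degrees, the clustering, and the short distances of many real networks. It has therefore become a standard setting for asking whether problems that are hard in the worst case are easy on realistic inputs.

The size of the components of a GIRG is by now well understood. For $\tau\in(2,3)$ there is a *giant* component of linear size, and all other components are polylogarithmic [5]. Bläsius, Friedrich, Katzmann, Ruff, and Zeif [2] gave a short proof that the giant exists with probability $1-\exp(-\Omega(n^{(3-\tau)/2}))$. Jorritsma, Komjáthy, and Mitsche [14, 15] obtained large deviations and cluster-size decay in a wider class of models.

A main motivation in [2] is the finer question of whether the giant can be cut into parts that stay connected. It is shown there that cells of the ground space contain large components, and it is conjectured that this helps to solve *balanced connected partition* efficiently. These components, however, do not cover the giant, and their sizes are controlled only up to constant factors.

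On general graphs the problem is hard. Deciding whether there is a connected partition into equal parts is NP-complete [10] and remains intractable under strong structural restrictions [4]. Already for two parts, the smaller part cannot be maximized up to an additive error $|V|^{1-\varepsilon}$ unless P = NP [9]. For general $k$, the best published approximation ratio that we know of is 3, due to Casel, Friedrich, Issac, Niklanovits, and Zeif [7]. Exact sizes are guaranteed by the Győri–Lovász theorem [11, 17], which splits a $k$-connected graph into $k$ connected parts of arbitrary sizes and was recently made algorithmic [12]. It does not apply to the giant, which is not even 2-connected. We are not aware of earlier results on the problem that are specific to GIRGs.

In this paper we prove a theorem of Győri–Lovász type for the giant. Let $N$ be its size, and let $L$ be the largest number of vertices that it loses by the deletion of one vertex. We show that all part sizes of at least $L$ can be realized exactly. For $k\le N/2$, a partition into $k$ equal parts (up to rounding) exists if and only if $\lceil N/k\rceil\ge L$ (Theorem 7). The transition is thus caused by a single cut vertex, and it occurs at $k=n^{(\tau-2)/(\tau-1)+o(1)}$.

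We then treat both usual objectives, for all $k$ at once. In polynomial time we find a partition whose smallest part has size at least $\mathrm{OPT}-1$, and one whose largest part has size at most $\mathrm{OPT}+\mathrm{polylog}(\mathrm{OPT})$ (Theorem 11). Vertex positions are needed only when $k>n/\mathrm{polylog}(n)$, or to state the last error in terms of $\mathrm{OPT}$ instead of $n$.

Section 2 fixes the model and collects tools. Section 3 contains the results and their proofs, except for some concentration estimates that are deferred to Appendix A.

## 2 Preliminaries

**The Model.** The ground space is a $d$-dimensional cube of volume $n$ with the $L_\infty$ metric. The vertices form a Poisson point process of intensity 1 and have independent weights with $\Pr[w_v\ge w]=w^{1-\tau}$ for $w\ge1$. Each pair is adjacent independently with probability
$$p_{uv}=\min\Big\{1,\ \big(\lambda w_uw_v/\operatorname{dist}(u,v)^d\big)^{1/T}\Big\}.$$
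For $T=0$, this means that $u$ and $v$ are adjacent exactly if $\operatorname{dist}(u,v)^d\le\lambda w_uw_v$. The parameters $d\ge1$, $\tau\in(2,3)$, $\lambda>0$, and $T\in[0,1)$ are constants.

This is the model of [2], scaled by $n^{1/d}$. In this scaling, a subcube of volume $m$ clearly induces a GIRG with parameter $m$. We write $\Gamma$ for the largest component of the graph $G$ and $N$ for its size. For $T=0$ we have $N=\Theta(n)$ asymptotically almost surely (a.a.s.) [2, Theorem 4]. This extends to $T>0$, which only adds edges.

**Connected Partitions.** A partition is *connected* if each part induces a connected graph. It is *equitable* if the sizes differ by at most one. Among connected partitions into $k$ non-empty parts, the *max-min* problem maximizes the smallest size and the *min-max* problem minimizes the largest. For $v\in\Gamma$, let $L(v)$ be $N$ minus the size of the largest component of $\Gamma-v$, and let $L=\max_v L(v)$.

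**Conventions.** Algorithms know $n$ and the constant parameters. They see neither positions nor weights unless we say so. Grids divide the ground space into congruent cubes, whose volume we round by a constant factor. A *tiny* cube has a constant side length of at most $\min\{1,\lambda^{1/d}\}$, so its vertices form a clique. We always take $n$ to be large.

**Degrees and Crossing Edges.** Fix $\gamma$ with $1<\gamma<\min\{\tau-1,1/T\}$. We have
$$\int_{\mathbb R^d}p_{uv}\,dx_v=\frac{2^d\lambda w_uw_v}{1-T}\qquad\text{and}\qquad p_{uv}\le\Big(\frac{\lambda w_uw_v}{\operatorname{dist}(u,v)^d}\Big)^{\gamma}.\tag{1}$$
The degree of a vertex of weight $w\le n$ is Poisson distributed with mean $\Theta(w)$.

In a grid of cell volume $m$, call an edge *crossing* if it joins different cells. By (1), the expected number of edges with $\operatorname{dist}^d\ge\sqrt m$ is $O(nm^{(1-\gamma)/2})$. Shorter crossing edges start in an $O(m^{-1/(2d)})$ fraction of the space. Hence, for a constant $c>0$,
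$$\mathbb E[\text{number of crossing edges}]=O(nm^{-c}).\tag{2}$$

**Common Neighbors.** Let $u$ and $v$ have weights $\Theta(w)$, and let $w\le z\le n$. Their number of common neighbors is Poisson distributed with mean
$$\Omega\big(w(z/w)^{2-\tau}\big)\ \text{ if }\operatorname{dist}(u,v)^d\le z,\qquad O\big(w(z/w)^{2-\tau}\big)\ \text{ if }\operatorname{dist}(u,v)^d\ge z.\tag{3}$$
For the lower bound, count the vertices within distance $z^{1/d}$ of $u$ whose weight exceeds a large multiple of $z/w$. For the upper bound, every vertex has distance at least $z^{1/d}/2$ from $u$ or from $v$. So (1) bounds the mean by $O(w)\int_1^\infty t^{1-\tau}\min\{1,wt/z\}\,dt$.

**Confluent Flows.** Consider a digraph with $r$ sinks in which every vertex has a demand to be routed to the sinks. The *congestion* of a flow is the largest amount handled by a vertex. A flow is *confluent* if each vertex uses at most one outgoing arc, so that it is carried by disjoint trees rooted at the sinks. Chen, Kleinberg, Lovász, Rajaraman, Sundaram, and Vetta [8] proved that if there is a flow of congestion $C$, then a confluent flow of congestion at most $(1+\ln r)C$ can be found in polynomial time.

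## 3 Partitioning the Giant Component

Deleting a set of high-degree vertices, the *hubs*, splits the giant into one large component, the *bulk*, and many small *pieces*. We show that the bulk can be handed out as freely as if it were a clique joined to all hubs. It then only remains to assign pieces to hubs, which is a scheduling problem. Hubs, pieces, and bulk resemble the head, crown, and body in [7]. There, the parts of the body vary by a factor of 3, while we need exact sizes.

To obtain them, we arrange the bulk along two parallel paths. Between the paths we reserve single vertices that can join either side, in the spirit of the absorption method [18].

Section 3.1 recovers enough geometry from the graph to build these paths. Sections 3.2 and 3.3 divide the bulk. Sections 3.4 and 3.5 derive the two theorems.

### 3.1 Pools and Switches

We fix
$$W=\big\lceil(\log n)^{6/(3-\tau)}\big\rceil,\qquad \rho=W^{(\tau+1)/(2d)},\qquad \beta=\frac{\tau+2}{4}.$$
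Then $\rho^d=o(W^2)$ and $1<\beta<\tau/2<\tau-1$. A vertex is *light* if its weight is below $W$ and *heavy* otherwise. A *light component* is a component of the subgraph induced by the light vertices.

The next notions can be read off the graph. They use constants $c_1<c_2<c_3$ and a threshold $\mu=\mu(n)$, all fixed in Appendix A.

- The *backbone* consists of the vertices with degree in $(c_2W,c_3W]$.
- Two backbone vertices are *close* if they have at least $\mu$ common neighbors.
- A *switch* is a vertex that has exactly two neighbors of degree at most $c_3W$, such that these two are close backbone vertices. We call them its first and second *anchor*.

Connected sets of heavy vertices play a similar role in [2, 14], and common neighbors are a known way to estimate distances [3].

**Lemma 1.** *There are constants $\alpha,c>0$ such that the following hold with probability $1-O(n^{-c})$.*

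- **(P1)** *There are at most $2n$ vertices, and all weights are at most $n^{2/\tau}$. Every vertex has $\deg v\le c_2\max\{w_v,W\}$, and every heavy vertex has $\deg v\ge c_1w_v$.*
- **(P2)** *Every cube of side $\rho/4$ in the ground space contains $\Theta(\log^3n)$ backbone vertices. Backbone vertices at distance at most $\rho$ are close, and close vertices have distance $O(\rho)$.*
- **(P3)** *Every light component with at least $W^6$ vertices splits into connected sets of size at most $W^8$, each adjacent to a vertex with weight in $[W^2,2W^2]$.*
- **(P4)** *In a fixed grid of cell volume $\Theta(W^\alpha)$, every cell contains two switches that have distance at most $1$ from their anchors and at least $W^2$ from the boundary of the cell.*
- **(P5)** *For every integer $D\ge W^\alpha$, every cube of volume $W^3D^\beta$ contains at most $\log^2n$ vertices of degree above $D$.*

The proof is in Appendix A. We call a graph with these properties *typical*. Its backbone contains a blown-up copy of a graph that behaves like a grid.

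**Lemma 2.** *In a typical graph, one can compute in polynomial time a partition of the backbone into* pools *and a connected graph on the pools with the following properties.*

1. *Each pool has $\Omega(\log^3n)$ vertices and geometric diameter $O(\rho)$. Close vertices lie in equal or neighboring pools. The union of two neighboring pools is a clique.*
2. *Distinct pools at geometric distance $x$ have distance $\Theta(1+x/\rho)$ in the pool graph. For $1\le t\le n^{1/d}/\rho$, a ball of radius $t$ in this graph contains $\Theta(t^d)$ pools.*
3. *Say that $v$* covers *a pool if it is adjacent to all its vertices other than $v$. A heavy vertex $v$ covers at least $w_v/W$ pools, including the one nearest to it.*

*Proof.* In the graph of close pairs, choose a maximal set of centers with pairwise distance at least 3. Assign every backbone vertex to a nearest center in that graph. Two pools are neighbors if they contain a close pair.

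A pool contains all vertices close to its center, and all its vertices are within two steps of the center. By (P2), the centers are more than $\rho$ apart and every point is within $O(\rho)$ of a center. Moreover, backbone vertices at distance $x$ are joined by $O(1+x/\rho)$ close pairs. This gives the sizes, the diameters, and the second claim.

By (P1), backbone vertices are heavy. Thus a heavy vertex $v$ is adjacent to all other backbone vertices within distance $(\lambda w_vW)^{1/d}$. As $\rho^d=o(W^2)$, the remaining claims follow. ∎

In particular, all heavy vertices lie in one component. It contains the backbone, which has at least $n/W^2$ vertices, so by (P3) it is $\Gamma$. Heavy vertices have many backbone neighbors, so switches are light. By (P1), a switch has no light neighbor.

The light components with fewer than $W^6$ vertices and the sets from (P3) are called *chunks*. They partition the light vertices, and we use them only in the analysis.

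**Lemma 3.** *Let $G$ be typical. Let $S$ consist of switches, backbone vertices, and vertices of degree above $W^3$, and suppose that $S$ contains no whole pool. Then all heavy vertices outside $S$ lie in one component of $G-S$. Every other component is a light component with fewer than $W^6$ vertices. Moreover, $L(v)\le W^9\deg v$ for all $v\in\Gamma$.*

*Proof.* The rest of the backbone is connected, and every remaining heavy vertex belongs to it or has a neighbor in it. Switches are isolated among the light vertices, so $S$ does not split a light component. By (P1), $S$ contains no vertex with weight in $[W^2,2W^2]$. Hence (P3) gives the first statement.

After deleting a single vertex $v$, the other heavy vertices remain connected. So only vertices in chunks that contain $v$ or are adjacent to $v$ can be cut off. ∎

Let $H$ be a set of vertices of degree above $W^3$, called *hubs*. The *bulk* $\Gamma_H$ is the large component of $\Gamma-H$, and the other components are the *pieces*. Each piece is adjacent to a hub.

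### 3.2 Cutting a Ladder

Let $q\le\Delta$ be positive integers. A *$(q,\Delta)$-ladder* of a graph is a partition of its vertices into non-empty connected sets $A_j,B_j$ and single vertices $f_j$, for $j\in[J]$, that satisfies the conditions below. We call $A_j\cup B_j\cup\{f_j\}$ the $j$th *rung*.

- $A_j$, $B_j$, and $f_j$ are pairwise adjacent.
- For $j<J$, $A_j$ is adjacent to $A_{j+1}$ and $B_j$ is adjacent to $B_{j+1}$.
- $|B_j|\le q$, and any $t$ consecutive rungs contain at most $q(t+\Delta)$ vertices.

To cut off a part, we take whole rungs, then continue along the small sets $B_j$, and finally add some of the vertices $f_j$.

**Lemma 4.** *Given a $(q,\Delta)$-ladder and integers $n_1,\dots,n_r\ge5q^2\Delta$ that sum to the number of vertices, one can find a connected partition with these sizes in polynomial time.*

*Proof.* Let $\sigma_j$ be the size of the first $j$ rungs and let $N_i=n_1+\dots+n_i$. For $0<i<r$, choose $j_i\ge0$ maximal with $\sigma_{j_i}\le N_i-q^2$, and let $e_i=N_i-\sigma_{j_i}$. Then
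$$q^2\le e_i<q^2+q(1+\Delta)\le3q\Delta.$$
Choose $t_i$ maximal with $\sum_{j_i<j\le t_i}|B_j|\le e_i$. We have $t_i-j_i+1\le3q\Delta$, and that many consecutive rungs contain at most $4q^2\Delta$ vertices. Hence $t_i<J$ and
$$\sigma_{t_i+1}\le N_i+4q^2\Delta\le N_{i+1}-q^2.$$
Set $j_0=t_0=0$ and $j_r=t_r=J$. As also $\sigma_1\le N_1-q^2$, we get $j_{i+1}>t_i$ for all $0\le i<r$.

For $0<i<r$, the maximality of $t_i$ shows that $t_i-j_i\ge q$ and that the sets $B_j$ with $j_i<j\le t_i$ fall short of $e_i$ by less than $q$. Let $U_i$ consist of the first $j_i$ rungs, these sets $B_j$, and just enough of the corresponding $f_j$ to reach size $N_i$. Let $U_0$ be empty and let $U_r$ contain all vertices.

The sets $U_i$ are nested, so $U_{i+1}\setminus U_i$ has size $n_{i+1}$. It contains the connected union of the $A_j$ with $j_i<j\le j_{i+1}$, and its other vertices in these rungs are attached to that union. It also contains $B_{j_{i+1}}$, since $j_{i+1}>t_i$. Its vertices in later rungs are connected to $B_{j_{i+1}}$. ∎

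### 3.3 The Bulk Can Be Divided Freely

The following lemma is the core of the paper. It gives each hub a prescribed number of bulk vertices and cuts the rest into parts of prescribed sizes.

**Lemma 5.** *There is an integer $Q=W^{O(1)}$ such that the following holds in every typical graph. Let $Q\le D\le\Delta$ be integers. Let $H$ be a set of vertices of degree above $D$ that contains all vertices of degree above $\Delta$. Then pieces have size at most $Q$, and*
$$|\Gamma_H|\ge n/Q,\qquad |H|\le n/D^\beta.$$
*Let further integers $0\le\delta_h\le D^\beta$ for $h\in H$ and $n_1,\dots,n_r\ge Q\Delta$ be given, with total sum $|\Gamma_H|$. Then one can partition $\Gamma_H$ in polynomial time into connected sets of sizes $n_1,\dots,n_r$ and sets $F_h$ of size $\delta_h$ such that each $F_h\cup\{h\}$ is connected.*

*Proof.* We will choose $Q\ge W^{\alpha+10}$. The bounds on the pieces and the bulk follow from Lemma 3. If $H\ne\emptyset$, then $D\le c_2n^{2/\tau}$ and thus $W^3D^\beta=o(n)$. Covering the ground space by cubes of this volume, (P5) yields the bound on $|H|$.

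We construct the partition in five steps. They reserve $O(\log^2n)$ vertices in each pool, so an unreserved vertex is always available. The *location* of a switch is the pool of its first anchor. Distances between pools and locations are measured in the pool graph.

*Step 1: The two paths.* Let $K=\lceil W^\alpha\rceil$. Select a maximal set of switches whose locations have pairwise distance at least $K$. By (P4), every pool is within distance $2K$ of a selected switch. Joining selected switches at distance at most $5K$ therefore gives a connected graph.

The cube of a connected graph has a Hamiltonian path [19]. It is found by a depth-first search of a spanning tree that lists vertices of even depth on entry and those of odd depth on exit. So we can order the selected switches as $f_1,\dots,f_J$ with consecutive distances at most $15K$. Reserve their anchors $a_j,b_j$.

For $j<J$, take a shortest path in the pool graph from the pool of $a_j$ to that of $a_{j+1}$, and reserve a new vertex in each of its pools. Together with $a_j$, these vertices form $A_j$. Define $B_j$ in the same way from $b_j$ and $b_{j+1}$. Let $A_J=\{a_J\}$ and $B_J=\{b_J\}$.

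These sets have size $O(K)$ and all adjacencies required of a ladder. By Lemma 2(2), only $O(1)$ selected switches lie within distance $O(K)$ of a given pool. So we have reserved $O(1)$ vertices per pool.

*Step 2: Spare switches.* We give each hub $W^8$ unselected switches adjacent to it, such that all these *spare* switches have different locations. This is a matching problem between hubs and pools, so it suffices to show that a solution exists.

In each cell of (P4), at most one of the two switches is selected. Fix an unselected one. The fixed switches have different locations, because $\rho=o(W^2)$. A hub has weight above $D/c_2$ and is therefore adjacent to $\Omega(D/W^\alpha)\ge c_2W^9$ of them. A switch has at most $c_2W$ neighbors. Thus any $t$ hubs are adjacent to at least $tW^8$ fixed switches, and Hall's theorem applies.

Reserve the first anchors of the spare switches, unless they are reserved already.

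*Step 3: Reservoirs.* Suppose that $H\neq\emptyset$, and let $t=\lceil(WD^\beta)^{1/d}\rceil$. Choose a maximal set of pools with pairwise distance at least $t$. A simultaneous breadth-first search from them divides the pool graph into connected *districts*. Each district contains $\Omega(t^d)\ge D^\beta$ pools and has geometric diameter $O(t\rho)$.

Assign each hub to a district in which it covers a pool, with at most $\log^2n$ hubs per district. This is again a matching problem. Using the pool nearest to each hub gives a solution by (P5), since $(t\rho)^d=o(W^3D^\beta)$.

The *reservoir* of a hub $h$ consists of one newly reserved vertex from each pool of its district. We order it by a breadth-first search from a pool covered by $h$. Then every prefix is connected together with $h$.

Whether or not there are hubs, we reserve one more vertex in each pool, its *keeper*.

*Step 4: Serving the hubs.* Let $S$ consist of the hubs, the sets $B_j$, the reservoirs, and the selected and spare switches. Let $\Gamma'$ be the large component of $G-S$. By Lemma 3, every other component of $G-S$ within the bulk is light and has fewer than $W^6$ vertices. It is not adjacent to a switch, so it has a neighbor in a reservoir or in some $B_j$. Attach it to one such neighbor. Each of these neighbors then forms a connected *bag* of size at most $1+c_3W^7\le W^8$.

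For each hub $h$, add the bags of its reservoir to $F_h$, in order, as long as the size stays at most $\delta_h$. The reservoir has at least $\delta_h$ vertices, so in the end fewer than $W^8$ vertices are missing. Supply them from the spare switches of $h$.

Attach each unused reservoir bag to the keeper of its pool. Attach each unused spare switch to its first anchor, which lies in $\Gamma'$ or in some $B_j$. Add to $B_j$ everything attached to it, so that $|B_j|=W^{O(1)}$. The *demand* of a vertex of $\Gamma'$ counts the vertex and everything attached to it. It is at most $W^9$.

*Step 5: Completing the ladder.* Split $[J]$ into blocks of $\Delta$ consecutive indices, the last possibly shorter, and create a sink for each block. Orient the edges of $\Gamma'$ both ways, except that the only arc leaving a vertex of $A_j$ goes to the sink of its block.

We claim that there is a flow of congestion $W^{O(1)}\Delta$. We route it in three phases, diverting it to a sink whenever it meets a set $A_j$.

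1. Every chunk in $\Gamma'$ has a heavy neighbor in $\Gamma'$ and sends its demand there, within the chunk. A light vertex handles at most $W^{17}$. A heavy vertex $v$ then holds $O(W^{17}\deg v)=O(W^{17}w_v)$, and $\deg v\le\Delta$.
2. Each heavy vertex spreads this amount evenly over the keepers of the pools it covers. By Lemma 2(3), it sends $O(W^{18})$ to each. Keepers have degree $O(W)$, so each of them then holds $O(W^{19})$.
3. Each keeper forwards its amount through keepers along a shortest path of pools to a nearest $a_j$. These paths have length $O(K)$, so each vertex is used by $O(K^d)$ of them.

Every backbone vertex handles $W^{O(1)}$, and each sink is fed by $O(K\Delta)$ backbone vertices. This proves the claim.

By [8], we can compute a confluent flow of congestion $W^{O(1)}\Delta$. Add to $A_j$ all vertices routed into it, along with everything attached to them. The sets $A_j$ stay connected, and those of one block have total size $W^{O(1)}\Delta$. Any $t$ consecutive indices meet at most $t/\Delta+2$ blocks.

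We have thus built a $(q,\Delta)$-ladder of $\Gamma_H\setminus\bigcup_hF_h$, where $q=W^{O(1)}$ does not depend on $D$ or $\Delta$. Choosing $Q\ge5q^2$, Lemma 4 completes the proof. ∎

If we assign each piece to an adjacent hub, the *load* of a hub is one plus the total size of its pieces. Lemma 5 lets us raise the loads to prescribed values.

### 3.4 One Vertex Determines the Threshold

To reach the exact threshold $L$, we have to handle pieces that are adjacent to several hubs. The next lemma shows that all hubs but one have room for them. Let
$$\hat w=n^{1/(\tau-1)},\qquad D_0=\lfloor\hat w/(Q\log^3n)\rfloor,$$
and let $H_0$ be the set of vertices of degree above $D_0$.

**Lemma 6.** *A.a.s., the maximum degree is $O(\hat w\log n)$ and some vertex has at least $\hat w/\log^2n$ neighbors of degree one. Moreover, there is $h_1\in H_0$ with $L(h_1)=L$ and the following property. For all $H\subseteq H_0$ and $h\in H\setminus\{h_1\}$, the pieces of $\Gamma-H$ adjacent to $h$ have total size at most $L-2$.*

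*Proof.* A.a.s., $G$ is typical and the largest weight lies in $[\hat w/\log n,\ \hat w\log n]$. This bounds the degrees. Let $H^*\supseteq H_0$ be the set of vertices of weight at least $w_0=D_0/c_2$. A.a.s. it has polylogarithmic size, and it is independent of $G^-=G-H^*$.

Call a component of $G^-$ a *crumb* if it consists of fewer than $W^6$ vertices, all light. Let $X_h$ be the total size of the crumbs adjacent to $h\in H^*$. Let $Y$ be the total size of the crumbs adjacent to at least two vertices of $H^*$.

Given $G^-$, the number of neighbors of a crumb in $H^*$ is Poisson distributed with mean $O(W^7w_0^{2-\tau})$, by (1). Hence
$$\mathbb E[Y]=O(nW^{14}w_0^{4-2\tau})=\hat w^{3-\tau+o(1)}.$$
So a.a.s. $Y\le y:=\hat w^{(4-\tau)/2}$.

We next show that a.a.s. any two of the values $X_h$ differ by more than $2y$. Fix the position of $h$ and generate its edges from independent uniform variables, one for each vertex of $G^-$. This makes $X_h$ a non-decreasing function of $w_h$. Cover $[0,\hat w\log n]$ by consecutive intervals of length $\Lambda=\hat w^{1-\eta}$, where $\eta>0$ is a small constant.

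Fix one interval. Let $\pi(u)$ be the probability that a vertex $u$ becomes adjacent to $h$ while $w_h$ passes through it. Let $Z$ count the isolated vertices of $G^-$ with weight below 2 for which this happens.

For $w_u<2$, the integral of $\pi$ over $\mathbb R^d$ is $\Theta(\Lambda)$ by (1). Points at distance at least $n^{1/d}/2$ from $h$ contribute $O((\hat w\log n)^\gamma n^{1-\gamma})=o(\Lambda)$. Up to that distance, the ground space contains an orthant around $h$. As a vertex of weight below 2 is isolated with probability $\Omega(1)$, we get $\mathbb E[Z]=\Theta(\Lambda)$.

Two such vertices $u,v$ are both isolated with probability at most $\exp(-\mu_u-\mu_v+\mu_{uv})$. Here $\mu_u$ and $\mu_v$ are their expected degrees in $G^-$, and $\mu_{uv}$ is their expected number of common neighbors. By (3) and the Mecke formula,
$$\operatorname{Var}Z\le\mathbb E[Z]+O(1)\iint\pi(u)\pi(v)\min\{1,\operatorname{dist}(u,v)^{d(2-\tau)}\}\,du\,dv=O(\Lambda^{4-\tau}).$$
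In the last step we split the inner integral at $\operatorname{dist}^d=\Lambda$ and used $\pi\le1$ on the near part. By Chebyshev's inequality, $Z=\Omega(\Lambda)$ except with probability $O(\Lambda^{2-\tau})$. For small $\eta$, this holds for all intervals at once with probability $1-n^{-\Omega(1)}$, and we also have $y=o(\Lambda)$.

On this event, fix another vertex $h'\in H^*$. The weights $w_h\le\hat w\log n$ for which $|X_h-X_{h'}|\le2y$ form an interval of length at most $2\Lambda$. The weight $w_h$ is independent of everything revealed and has density at most $2/w_0$. So it falls into this interval with probability $n^{-\Omega(1)}$. A union bound over the polylogarithmically many pairs shows that the values $X_h$ are separated as claimed.

Summing over the intervals, we also see that the heaviest vertex is adjacent to $\Omega(\hat w/\log n)$ isolated vertices of $G^-$. All but $Y$ of them have degree one in $G$. In particular, $L\ge\hat w/\log^2n$.

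By Lemma 3, we have $L(v)\le QD_0<L$ for $v\notin H_0$. For $H\subseteq H_0$, all pieces of $\Gamma-H$ are crumbs. Conversely, a crumb whose only neighbor in $H^*$ is $h$ is a component of $\Gamma-h$. Thus
$$1+X_h-y\le L(h)\le1+X_h\qquad\text{for all }h\in H_0.$$
Let $h_1$ maximize $X_h$ over $H_0$. Every other $h\in H_0$ has $1+X_h<L(h_1)-y$, which gives the remaining claims. ∎

**Theorem 7.** *A.a.s., $L$ is within a polylogarithmic factor of $n^{1/(\tau-1)}$, and the giant has the following properties.*

1. *For all $k$ and all integers $n_1,\dots,n_k\ge L$ with sum $N$, it has a connected partition with sizes $n_1,\dots,n_k$.*
2. *For every $k\le N/2$, it has an equitable connected partition into $k$ parts if and only if $\lceil N/k\rceil\ge L$.*

*The partitions can be computed in polynomial time from the graph alone.*

*Proof.* Let $\Delta_0=O(\hat w\log n)$ be the maximum degree. Lemmas 3 and 6 give $\hat w/\log^2n\le L\le Q\Delta_0$. As $\beta>1$, we have
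$$QD_0\le L-1\qquad\text{and}\qquad Q\max\{L,\Delta_0\}\le D_0^\beta.$$
For any $H\subseteq H_0$, assign each piece to an adjacent hub, avoiding $h_1$ if possible. Then $h_1$, if it is in $H$, has load at most $L$. By Lemma 6, all other hubs have load at most $L-1$.

For the first claim, call a size *small* if it is at most $D_0^\beta$. If at least $|H_0|$ sizes are small, let $H=H_0$ and $\Delta=D_0$. Otherwise, let $H\subseteq H_0$ contain one vertex for each small size, and let $\Delta=\Delta_0$. Give each hub its own small size $n_i$, and let $\delta_h$ be $n_i$ minus its load. In both cases the remaining sizes are at least $Q\Delta$, so Lemma 5 applies with $D=D_0$.

For the second claim, first suppose that $\lceil N/k\rceil\ge L$. The only case not yet covered is that the sizes are $L-1$ and $L$, with $L$ occurring at least once. All sizes are then small, and $k\ge N/L\ge n/D_0^\beta\ge|H_0|$. We proceed as before with $H=H_0$ and give $h_1$ the size $L$.

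Conversely, consider an equitable connected partition with $k\le N/2$. No part is a single vertex, so each vertex of degree one lies in the part of its neighbor. By Lemma 6, one part, and hence every part, has at least $\hat w/\log^2n>Q$ vertices. A part that meets a piece of $\Gamma-h_1$ must therefore contain $h_1$. So the part of $h_1$ has size at least $L$. ∎

For $k>N/2$, an equitable connected partition is the same as a matching with $N-k$ edges. Also, an equitable partition is optimal for both objectives. This yields the following.

**Corollary 8.** *There is a polynomial-time algorithm that, given only the graph, a.a.s. decides for every $k$ whether the giant has an equitable connected partition into $k$ parts, and finds one if it exists. It solves the max-min and min-max problems exactly whenever $\lceil N/k\rceil\ge L$.*

### 3.5 Nearly Optimal Partitions for Every $k$

Let $\nu(s)$ be the largest number of disjoint connected sets of size at least $s$ in $\Gamma$. Let $\kappa(s)$ be the smallest number of parts in a connected partition of $\Gamma$ with all sizes at most $s$.

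Disjoint connected sets can be extended to a connected partition. Adjacent parts can be merged, and a part can be split by removing a leaf of a spanning tree. So the max-min optimum is the largest $s$ with $\nu(s)\ge k$, and the min-max optimum is the smallest $s$ with $\kappa(s)\le k$.

We first relax the size bound slightly and obtain a surplus of $g$ parts. The surplus will later pay for cutting the ground space into cells. The rounding steps in the proof are those for scheduling and fair allocation from [1, 16, 20]; see also [7].

**Lemma 9.** *There is a constant $C$ such that the following holds in every typical graph. For $Q^C\le s\le N$ and $g=\lfloor n/(2Qs^2)\rfloor$, one can compute in polynomial time*

1. *at least $\nu(s)+g$ disjoint connected subsets of $\Gamma$ of size at least $s-1$, and*
2. *a connected partition of $\Gamma$ into at most $\kappa(s)-g$ parts of size at most $s+2Q$.*

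*Proof.* Let $D=\Delta=\lfloor s/(3Q)\rfloor$, and let $H$ contain all vertices of degree above $D$. For large $C$ we have $D\ge Q$ and $D^\beta\ge8Q^2s$, so $|H|\le n/(8Q^2s)$. Lemma 5 then allows all $\delta_h\le2s$ and all sizes of at least $s/3$.

With such $\delta_h$, the number $R=|\Gamma_H|-\sum_h\delta_h$ of remaining vertices is at least $s$. Indeed, $R=N$ if $H$ is empty, and otherwise $|\Gamma_H|\ge4s|H|$.

A *fractional assignment* consists of numbers $x_{Ph}\ge0$, one for each piece $P$ and adjacent hub $h$. It gives the loads $\ell_h=1+\sum_Px_{Ph}$. By alternately raising and lowering values along cycles, we can turn its support into a forest without changing the sum at any piece or hub. We root each non-trivial tree at a hub.

*Part 1.* By linear programming, maximize
$$U=|\Gamma_H|+\sum_h\min\{\ell_h,s\}\qquad\text{subject to}\qquad\sum_hx_{Ph}=|P|\text{ for all }P.$$
We claim that $U\ge s\,\nu(s)$. Take a connected partition into $\nu(s)$ parts of size at least $s$. No part lies within a piece. So each vertex of a piece can be charged to a hub that lies in its part and is adjacent to its piece. This gives a feasible assignment in which each part contributes at least $s$ to the objective.

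Turn an optimal assignment into a forest and give each piece to its parent. A hub loses only its share of its parent piece, so the new loads satisfy $\ell'_h\ge\ell_h-Q$. Apply Lemma 5 with $\delta_h=\max\{0,s-1-\ell'_h\}$ and $\lfloor R/(s-1)\rfloor$ sizes of at least $s-1$. The total number of sets is the integer part of
$$\frac{|\Gamma_H|+\sum_h\min\{\ell'_h,s-1\}}{s-1}\ \ge\ \frac{U-Q|H|}{s-1}\ \ge\ \frac{U\,(1-\frac1{2s})}{s-1}\ \ge\ \frac Us+\frac U{2s^2}\ \ge\ \nu(s)+g,$$
where we used $U\ge n/Q$.

*Part 2.* Now a piece may also be *rejected*, which makes it a part of its own. With additional variables $z_P\ge0$, minimize
$$\frac Ns+\sum_Pz_P\Big(1-\frac{|P|}s\Big)\qquad\text{subject to}\qquad\sum_hx_{Ph}=(1-z_P)|P|,\quad \ell_h\le s.$$
We claim that the minimum is at most $\kappa(s)$. In an optimal partition, set $z_P=1$ if $P$ contains a whole part. Otherwise, set $z_P=0$ and charge the vertices of $P$ as before. At least $\sum_Pz_P$ parts lie within pieces. The other parts cover at least $N-\sum_Pz_P|P|$ vertices, which proves the claim.

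Turn an optimal assignment into a forest. Suppose that a hub has two leaf children with $0<z_P<1$. Shift its load from one to the other, in a direction that does not increase the objective, until one of the two values $z_P$ is integral. Repeat this as long as possible.

Then reject the pieces with $z_P=1$. Give every other piece to one of its children, or to its parent if it is a leaf. The objective does not increase. A hub gains only from its parent and from one leaf, so all loads are at most $s'=s+2Q$.

If $z$ pieces are rejected and $N'\ge n/Q$ vertices remain, we thus have $z+N'/s\le\kappa(s)$. Use Lemma 5 to raise every load to $s'$ and to cut the rest equitably into $\lceil R/s'\rceil$ parts. As $R\ge s$, their sizes lie in $[s/3,s']$. The total number of parts is $z+\lceil N'/s'\rceil$. This is at most $\kappa(s)-g$, because $1/s-1/s'\ge1/(2s^2)$. ∎

For constant sizes, the surplus comes from cliques with few outside neighbors.

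**Lemma 10.** *For every fixed $s\ge1$, a.a.s. $\nu(s)-\nu(s+1)=\Omega(n)$ and $\kappa(s)-\kappa(s+1)=\Omega(n)$.*

*Proof.* Let $t$ be a large constant multiple of $s(s+1)$, and let $e=t/(2s^2(s+1))$. We first find $\Omega(n)$ disjoint cliques in $\Gamma$ that have $t$ vertices and at most $e$ outside neighbors each.

Take a grid of cell volume $\Theta(\sqrt n)$, ignore the crossing edges, and divide each cell into tiny cubes. The vertices of weight below 2 in a tiny cube form a clique $Z$. It has size $t$ with probability $\Omega(1)$, and we condition on this.

We connect $Z$ to a heavy vertex by a layer path as in [2]. For $1\le i\le\lceil\log_2W\rceil$, look in the cell for a vertex with weight in $[2^i,2^{i+1})$ within distance $\frac12(\lambda4^{i-1})^{1/d}$ of a fixed vertex of $Z$. These trials are independent and fail with probability $\exp(-\Omega(2^{(3-\tau)i}))$. So they all succeed with probability at least some $p>0$ that does not depend on $t$. In that case the vertices found form a path starting at $Z$.

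By (1), a vertex of weight $w$ at distance $x$ from the center of the cube is adjacent to $Z$ with probability at most $\min\{1,O(t)(w/x^d)^\gamma\}$. So $Z$ has $O(t^{1/\gamma})$ outside neighbors in expectation. For large $t$, it has more than $e$ of them with probability below $p/2$.

The cells are independent and contain $O(\sqrt n)$ tiny cubes each. By Chebyshev's inequality, a.a.s. $\Omega(n)$ cliques have size $t$, a path to a heavy vertex, and at most $e$ outside neighbors. They lie in $\Gamma$, and by (2) only $o(n)$ of them touch a crossing edge.

Now take an optimal family for $\nu(s+1)$ and remove all sets that meet one of the cliques. These are at most $t/(s+1)+e$ sets per clique. Splitting each clique into $t/s$ sets of size $s$ gains at least one set per clique.

Similarly, take an optimal partition for $\kappa(s)$. Break into single vertices every part that meets a clique without being contained in it. This adds at most $es$ parts per clique. Each clique now consists of at least $t/s$ parts, which we replace by $t/(s+1)$ parts. Again we gain at least one part per clique. ∎

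**Theorem 11.** *There are a constant $C'$ and a polynomial-time algorithm that, given the graph and the vertex positions, a.a.s. computes for every $k\le N$*

1. *a connected partition of the giant into $k$ parts of size at least $\mathrm{OPT}-1$, where $\mathrm{OPT}$ is the max-min optimum, and*
2. *a connected partition of the giant into $k$ parts of size at most $\mathrm{OPT}+O(\log^{C'}\mathrm{OPT})$, where $\mathrm{OPT}$ is the min-max optimum.*

*For $k\le n/\log^{C'}n$, the same holds without the positions if the second error is replaced by $\log^{C'}n$.*

*Proof.* Let $s$ be the optimum in question. The case $s=1$ is trivial. The algorithm runs each method below for all values of $s$, with a polynomial time limit, and returns the best valid partition. Let $\xi$ be a large constant, and let $s_1=s_1(n)$ tend to infinity sufficiently slowly.

*Large parts: $s>n^{1/\xi}$.* Lemma 9 applies directly, and $Q$ is polylogarithmic in $s$.

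*Medium parts: $s_1\le s\le n^{1/\xi}$.* Take a grid of cell volume $m=\Theta(s^\xi)$. Each cell induces a GIRG with parameter $m$. The corresponding value $Q_m$ of $Q$ is polylogarithmic in $s$. So Lemma 9 applies to the giant of each typical cell, with surplus at least $m/s^3$.

We run that algorithm in every cell whose largest component lies in $\Gamma$ and keep the valid outputs. Uncovered vertices are ignored for max-min and become single parts for min-max.

Let $\Gamma_1,\dots,\Gamma_r$ be the giants of typical cells that lie in $\Gamma$. Let $X$ be the number of crossing edges and $Y$ the number of vertices in cells that are not typical. Any other component of a typical cell that lies in $\Gamma$ has size at most $Q_m$ and touches a crossing edge. Hence at most $Y+2Q_mX$ vertices of $\Gamma$ lie outside the $\Gamma_i$.

Let $E_s=Y+(2Q_m+1)X$. By Lemma 1 and the Cauchy–Schwarz inequality, $\mathbb E[Y]=O(nm^{-c/2})$. Together with (2), this gives $\mathbb E[E_s]\le n/s^6$ for large $\xi$. By Markov's inequality, with probability $1-O(1/s_1)$ we have $E_s\le n/s^4$ for all medium $s$.

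As $N=\Omega(n)$ and $|\Gamma_i|\le2m$, it follows that $r=\Omega(n/m)$. The total surplus is therefore $\Omega(n/s^3)$, which exceeds $E_s$.

A connected subset of $\Gamma$ lies within some $\Gamma_i$, or contains a vertex outside all $\Gamma_i$, or contains a crossing edge. Also, deleting the crossing edges splits the parts of a connected partition at most $X$ times. Writing $\nu_i$ and $\kappa_i$ for the values in $\Gamma_i$, we get
$$\sum_i\nu_i(s)\ge\nu(s)-E_s\qquad\text{and}\qquad\sum_i\kappa_i(s)+\Big|\Gamma\setminus\bigcup_i\Gamma_i\Big|\le\kappa(s)+E_s.$$
The surplus makes up for both losses. So we obtain at least $\nu(s)$ sets of size at least $s-1$, and a partition into at most $\kappa(s)$ parts of size at most $s+2Q_m$.

*Small parts: $s<s_1$.* Take a grid of cell volume $m=\Theta(\sqrt{\log n})$. A.a.s., there are $o(n)$ crossing edges and $o(n)$ vertices in cells with more than $2m$ vertices. In every other cell, we solve the problem on its vertices from $\Gamma$ by exhaustive search, in time $n^{o(1)}$.

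This gives $\nu(s-1)-o(n)$ sets of size at least $s-1$, and a partition into $\kappa(s+1)+o(n)$ parts of size at most $s+1$. By Lemma 10, for each fixed $s$ these numbers are a.a.s. at least $\nu(s)$ and at most $\kappa(s)$, respectively. The same holds for all $s<s_1$ at once if $s_1$ grows slowly enough.

Finally, let $k\le n/\log^{C'}n$ with $C'$ large. The min-max optimum is at least $N/k\ge Q^C$. Lemma 9 with $s=\lceil Q^C\rceil+1$ yields at least $g\ge k$ sets, so the max-min optimum is at least $Q^C$ as well. Thus Lemma 9 applies to the whole graph, and it does not use positions. ∎

## 4 Conclusion

The giant of a GIRG has many cut vertices, but above a polylogarithmic scale it can be divided almost freely. The only obstacle is formed by the small pieces that hang on high-degree vertices. For large parts, a single vertex decides whether perfect balance is possible. For smaller parts, a linear program assigns the pieces nearly optimally.

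This confirms the conjecture of [2] for balanced connected partition. We have not addressed its other half, on component order connectivity [13]. It also remains open whether the additive errors in Theorem 11 can be removed, and whether positions are needed for $k$ close to $n$. We made no attempt to optimize the running times or the polylogarithmic factors.

## References

1. I. Bezáková and V. Dani. Allocating indivisible goods. *SIGecom Exchanges*, 2005.
2. T. Bläsius, T. Friedrich, M. Katzmann, J. Ruff, and Z. Zeif. On the giant component of geometric inhomogeneous random graphs. *ESA*, 2023. arXiv:2306.09506.
3. T. Bläsius, T. Friedrich, A. Krohmer, and S. Laue. Efficient embedding of scale-free graphs in the hyperbolic plane. *IEEE/ACM Trans. Netw.*, 2018.
4. V. Blažej, D. Knop, J. Pokorný, and Š. Schierreich. Equitable connected partition and structural parameters revisited: N-fold beats Lenstra. arXiv:2404.18968.
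5. K. Bringmann, R. Keusch, and J. Lengler. Average distance in a general class of scale-free networks with underlying geometry. arXiv:1602.05712.
6. K. Bringmann, R. Keusch, and J. Lengler. Geometric inhomogeneous random graphs. *Theor. Comput. Sci.*, 2019.
7. K. Casel, T. Friedrich, D. Issac, A. Niklanovits, and Z. Zeif. Balanced crown decomposition for connectivity constraints. *ESA*, 2021.
8. J. Chen, R. D. Kleinberg, L. Lovász, R. Rajaraman, R. Sundaram, and A. Vetta. (Almost) tight bounds and existence theorems for single-commodity confluent flows. *J. ACM*, 2007.
9. J. Chlebíková. Approximating the maximally balanced connected partition problem in graphs. *Inf. Process. Lett.*, 1996.
10. M. E. Dyer and A. M. Frieze. On the complexity of partitioning graphs into connected subgraphs. *Discrete Appl. Math.*, 1985.
11. E. Győri. On division of graphs to connected subgraphs. *Combinatorics (Keszthely)*, 1976.
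12. M. T. Hajiaghayi, M. JafariRaviz, A. Kaviani, and S. Mohammadkhani. Breaking the exponential barrier: the first polynomial-time algorithm for the Győri–Lovász theorem. arXiv:2608.30945.
13. D. Gross, M. Heinig, L. Iswara, et al. A survey of component order connectivity models of graph theoretic networks. *WSEAS Trans. Math.*, 2013.
14. J. Jorritsma, J. Komjáthy, and D. Mitsche. Cluster-size decay in supercritical kernel-based spatial random graphs. arXiv:2303.00724.
15. J. Jorritsma, J. Komjáthy, and D. Mitsche. Large deviations of the giant in supercritical kernel-based spatial random graphs. arXiv:2404.02984.
16. J. K. Lenstra, D. B. Shmoys, and É. Tardos. Approximation algorithms for scheduling unrelated parallel machines. *Math. Program.*, 1990.
17. L. Lovász. A homology theory for spanning trees of a graph. *Acta Math. Acad. Sci. Hungar.*, 1977.
18. V. Rödl, A. Ruciński, and E. Szemerédi. A Dirac-type theorem for 3-uniform hypergraphs. *Combin. Probab. Comput.*, 2006.
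19. M. Sekanina. On an ordering of the set of vertices of a connected graph. *Publ. Fac. Sci. Univ. Brno*, 1960.
20. D. B. Shmoys and É. Tardos. An approximation algorithm for the generalized assignment problem. *Math. Program.*, 1993.

## A Proof That GIRGs Are Typical

*Proof of Lemma 1.* A weight above $n^{2/\tau}$ occurs with probability at most $n^{-(\tau-2)/\tau}$. All other events below fail with probability $n^{-\omega(1)}$, by Chernoff bounds for Poisson variables and for sums of independent indicators. We may thus take union bounds over polynomially many cubes and, by the Mecke formula, over vertices and pairs of vertices. In particular, we may assume that there are at most $2n$ vertices and that every unit cube contains at most $W$ of them.

**(P1).** Degrees are Poisson distributed with mean $\Theta(w_v)$, and $W\ge\log^6n$. This gives constants $c_1<c_2$ as required. Let $c_4=2c_2/c_1$ and $c_3=2c_2c_4$. Then all vertices with weight in $I=[c_4W,2c_4W]$ belong to the backbone, and all backbone vertices have weight in $[W,c_3W/c_1]$.

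**(P2).** For both of these weight ranges, a cube of side $\Theta(\rho)$ contains $\Theta(\rho^dW^{1-\tau})=\Theta(\log^3n)$ vertices in expectation. Concentration in a grid of side at most $\rho/8$ gives the first claim.

Let $M=W(\rho^d/W)^{2-\tau}=W^{\tau(3-\tau)/2}\ge\log^6n$. Consider two vertices with weights in $[W,c_3W/c_1]$. By (3), there are constants $c_5,c_6>0$ such that their expected number of common neighbors is at least $c_5M$ at distance at most $\rho$, and at most $c_5M/4$ at distance at least $c_6\rho$. We take $\mu=c_5M/2$.

**(P3).** Reveal only the light vertices and the edges among them. In each light component with at least $W^6$ vertices, take a rooted spanning tree and repeatedly cut off a lowest subtree with at least $W^6$ vertices. Merge the remainder with an adjacent subtree. As degrees are $O(W)$, the resulting sets have between $W^6$ and $W^8$ vertices.

Each set meets at least $W^5$ cubes of a grid of tiny cubes. The number of vertices with weight in $[W^2,2W^2]$ in these cubes is independent of what we revealed. It is Poisson distributed with mean $\Omega(W^{7-2\tau})\ge W$, so there is such a vertex. It is adjacent to the set.

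**(P4).** Divide a cell into $\Theta(W^5)$ subcubes of volume $\Theta(W^{\alpha-5})$, and put a tiny cube at the center of each. For large $\alpha$, the tiny cubes have distance at least $W^2$ from the boundary of the cell.

A subcube *succeeds* if its tiny cube contains a vertex $f$ of weight below 2 and two vertices with weight in $I$, and $f$ has no further neighbor in the subcube. There is at most one such triple, because the tiny cube induces a clique. The success probability thus equals the expected number of triples, which is $\Omega(W^{2-2\tau})$. The subcubes are independent, so at least $W$ of them succeed.

Reveal all vertices and all edges within subcubes, and pick $W$ successful subcubes. Call an edge *harmful* if it joins one of their vertices $f$ to a vertex of weight at most $c_3W/c_1$ outside the subcube of $f$. By (1) and the bound on unit cubes, the expected number of harmful edges is
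$$O\big(W\cdot W^{1+\gamma}\cdot W^{(\alpha-5)(1-\gamma)}\big),$$
which is at most 1 for large $\alpha$. These edges are independent, so there are fewer than $W/4$ of them. Hence at least two of the vertices $f$ are incident to none. By (P1) and (P2), these two are switches.

**(P5).** Only $D\le2n$ is relevant. A vertex of degree above $D$ has weight above $D/c_2$. A cube of volume $O(W^3D^\beta)$ contains $O(W^3D^{\beta+1-\tau})$ vertices of such weight in expectation. Since $\beta<\tau-1$, this is at most 1 for $D\ge W^\alpha$ and large $\alpha$. It therefore contains more than $\log^2n$ of them with probability $n^{-\omega(1)}$. For each $D$, there are $O(n)$ cubes of twice the side length such that every cube in (P5) meets the ground space within one of them. A union bound completes the proof. ∎
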